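\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate,fullpage,hyperref}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}_2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\nec}{\mathsf{nec}}
\newcommand{\snec}{\mathsf{s\text{-}nec}}
\newcommand{\capa}{\mathsf{cap}}
\newcommand{\reduce}{\mathsf{reduce}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\comp}[1]{\overline{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Optimality of the $d$-neighbor equivalence]{The $d$-neighbor equivalence is optimal for all twin-invariant width measures}
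\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dynamic programming over the classes of the $d$-neighbor equivalence gives algorithms parameterized by clique-width, rank-width, $\bQ$-rank-width, and mim-width. Their optimality has so far been studied one measure at a time. We prove it for every width measure whose cut function is monotone, ignores twins, and grows by at most one when a row or a zero column is added to the cut matrix.

We sort a list of problems into three levels $d\in\{1,2,\infty\}$. Level $1$ contains \textsc{Independent Set}, \textsc{(Connected) Dominating Set}, and \textsc{Node Weighted Steiner Tree}; level $2$ contains \textsc{Feedback Vertex Set} and \textsc{Maximum Induced Tree}; level $\infty$ contains \textsc{Max Cut}. Under the non-uniform Exponential Time Hypothesis, if any algorithm solves a problem of level $d$ in time $T(k,n)$, where $k$ is any such width, then the $d$-neighbor algorithm solves it in time $T(k+O(1),n^{O(1)})^{O(1)}$. Under the Strong Exponential Time Hypothesis, we obtain the exact exponent on linear layouts for \textsc{Independent Set}, \textsc{Dominating Set}, and \textsc{Max Cut}. The upper bounds at level $2$ rest on two further results. For fixed $d$, the number of $d$-neighbor classes of a cut is polynomial in the number of $2$-neighbor classes, and acyclicity constraints can be handled in time polynomial in the latter.
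\end{abstract}

\maketitle

\section{Introduction}

Most width measures for dense graphs follow one pattern. A \emph{layout} splits the vertex set recursively, and a function of the adjacency matrix of each resulting cut says how complicated that cut is. Counting distinct rows gives module-width, which is within a factor two of clique-width \cite{Rao06}. The ranks over $\bF$ and $\bQ$ give rank-width \cite{OS06} and $\bQ$-rank-width \cite{OSV14}. The size of a largest induced matching gives mim-width \cite{Vat12}.

Many algorithms for these measures also follow one pattern. Two sets on the same side of a cut are \emph{$d$-neighbor equivalent} if no vertex on the other side can tell them apart by counting its neighbors up to $d$. Let $\snec_d(\cL)$ be the largest number of classes on a side of a cut of the layout $\cL$. Bui-Xuan, Telle, and Vatshelle \cite{BTV13} solved all \textsc{$(\sigma,\rho)$-Dominating Set} problems in time polynomial in $n$ and $\snec_d(\cL)$, for a constant $d$. Bergougnoux and Kant\'e \cite{BK} combined this equivalence with the rank-based approach of \cite{BCKN15} to handle connectivity and acyclicity. They also applied it to \textsc{Max Cut}, with $d=\infty$.

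They observed that this one method matches the best known running times for very different measures, and they raised the question of whether these running times are optimal. Lower bounds have since been found for particular measures \cite{BJ22,BKN23,LM26}, each with gadgets fitted to the measure at hand. These results do not say whether, for some other measure, a better method could exploit the structure of the cuts.

\subsection*{Our contributions}
We show that there is no such method for the problems of Table~\ref{tab:levels}. As in \cite{BK}, vertex subset problems have node weights. Our result covers every width measure satisfying two simple axioms (Definition~\ref{def:measure}). Examples are the four measures above, boolean-width \cite{BTV11}, and the widths defined by the rank over any field, the Boolean rank, and the nonnegative rank. Our main result, Theorem~\ref{thm:main}, is the following.

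\begin{quote}
\emph{Assume the non-uniform Exponential Time Hypothesis. If some algorithm solves a problem of level $d$ in time $T(k,n)$ on linear layouts of width $k$, then the $d$-neighbor algorithm solves it in time $T(k+O(1),n^{O(1)})^{O(1)}$ on all layouts of width $k$.}
\end{quote}

Up to this polynomial slack, finding the best running time for a width measure therefore amounts to counting the equivalence classes of its cuts. Moreover, all the problems of one level have the same complexity, whatever the measure.

\begin{table}[ht]
\small\centering
\renewcommand{\arraystretch}{1.35}
\caption{The problems and their levels. In both occurrences, $\sigma$ and $\rho$ are co-finite. The constant $d(\sigma,\rho)$ is defined in section~\ref{sec:prelim}.}\label{tab:levels}
\begin{tabular}{c|p{12.6cm}}
\hline
Level & Problems\\ \hline
$1$ & \textsc{Independent Set}, \textsc{(Connected) Vertex Cover}, \textsc{(Connected) Dominating Set}, \textsc{Node Weighted Steiner Tree}, \textsc{(Connected) $(\sigma,\rho)$-Dominating Set} with $d(\sigma,\rho)=1$\\ \hline
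$2$ & \textsc{Feedback Vertex Set}, \textsc{Maximum Induced Forest}, \textsc{Maximum Induced Tree}, \textsc{(Connected) $(\sigma,\rho)$-Dominating Set} with $d(\sigma,\rho)\geq 2$\\ \hline
$\infty$ & \textsc{Max Cut}\\ \hline
\end{tabular}
\end{table}

Our reduction increases the width only by an additive constant, so it also gives exact exponents under the Strong Exponential Time Hypothesis (SETH). On linear layouts, the costs $\snec_1$ for \textsc{Independent Set}, $\snec_1^2$ for \textsc{Dominating Set}, and $\snec_\infty$ for \textsc{Max Cut} cannot be raised to a power smaller than one (Theorem~\ref{thm:seth}). For instance, if $\f$ is subadditive, then the optimal base for \textsc{Independent Set} on linear layouts is $\sup_H\nec_1(H)^{1/\f(H)}$, where $H$ ranges over nonzero binary matrices (Corollary~\ref{cor:base}).

At level $2$, the known algorithms do not match our lower bound, and we improve them in two ways. First, we prove that $\nec_d\leq\nec_2^{2d^2}$ for every cut (Theorem~\ref{thm:collapse}). Second, we solve the acyclic variants of all \textsc{$(\sigma,\rho)$-Dominating Set} problems in time polynomial in $n$ and $\snec_2(\cL)$ (Theorem~\ref{thm:upper}). In \cite{BK}, such a bound was left open even with $2$ replaced by a larger constant.

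\subsection*{Our approach}
Let $H$ be an arbitrary binary matrix with at least $2^s$ classes. We encode a formula with $s$ variables in a graph of size polynomial in that of $H$. Every cut of this graph is obtained from $H$ by adding twins and a bounded number of other rows.

We know nothing about the structure of the classes of $H$, so we use hashing. A class is a vector of bits of the form ``the column $b$ has fewer than $j$ neighbors in the set $X$ of selected rows.'' A random affine map sends these vectors onto a constant fraction of all assignments. Each variable of the formula is then a parity of such bits, and a clause can be checked with bounded memory by scanning fresh copies of the columns.

The difficulty is that a scan can only be trusted in one direction. For example, an independent set containing a copy of $b$ proves that $b$ has no neighbor in $X$, but an independent set omitting this copy proves nothing. We resolve this with the identity
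\[
\#\{a\in X\cap N(b) : b \text{ has fewer than $d$ neighbors in $X$ before } a\}
+\#\{j\in[d] : |N(b)\cap X|<j\}=d.
\]
Both terms count tests of the same kind, and their sum does not depend on $X$. We therefore also run tests while $X$ is being selected, and we let the objective function add up the answers. All errors have the same sign, so a solution reaching the expected total has answered every scan correctly.

\subsection*{Relation to previous works}
The closest work is by Bergougnoux, Korhonen, and Nederlof \cite{BKN23}. For rank-width $k$, they excluded $2^{o(k^2)}\cdot n^{O(1)}$ time algorithms for \textsc{Independent Set}, weighted \textsc{Dominating Set}, \textsc{Maximum Induced Matching}, and \textsc{Feedback Vertex Set}. Liu and Meng \cite{LM26} treated unweighted domination problems. Under the counting version of SETH, they also excluded time $2^{(1/16-\varepsilon)k^2}\cdot n^{O(1)}$ on linear layouts for counting dominating sets of a given size. For weighted \textsc{Dominating Set}, we obtain the optimal constant $1/2$. For mim-width, Bakkane and Jaffke \cite{BJ22} excluded time $g(k)\cdot n^{o(k/\log k)}$ for many domination problems. For the problems of Table~\ref{tab:levels}, we obtain $g(k)\cdot n^{o(k)}$. A tight bound for \textsc{Max Cut} parameterized by multi-clique-width is proved in \cite{BCK26}. Several of these results use weaker hypotheses than ours or hold without weights, so we do not subsume them in every respect.

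Eiben et al.\ \cite{EGHJK22} study a general family of cut-based measures, with the aim of comparing and approximating them. Marx \cite{Marx10} proved a lower bound of comparable generality in another setting: tree-width is almost optimal for binary constraint satisfaction on every class of primal graphs. The treatment of acyclicity in \cite{BK} was refined for particular measures in \cite{BDJ23}.

We borrow several ideas. The use of the identity above is inspired by the inductive counting of Immerman \cite{Imm88} and Szelepcs\'enyi \cite{Sze88}. Affine hashing and covering by translates are classical \cite{Lau83,VV86}, and checking one clause per pass follows \cite{LMS18}. Theorem~\ref{thm:collapse} rests on the fact that Las Vegas one-way protocols save at most a factor two over deterministic ones \cite{DHRS97}. We include an entropy proof in the style of \cite{Kla00}.

\subsection*{Organization of this paper}
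Section~\ref{sec:prelim} fixes the definitions. Sections~\ref{sec:dneighbor} and~\ref{sec:acyclic} contain the upper bounds. Section~\ref{sec:store} shows how to store an assignment in an arbitrary cut. This is applied to vertex subset problems in section~\ref{sec:subset} and to \textsc{Max Cut} in section~\ref{sec:maxcut}. The lower bounds are derived in section~\ref{sec:lower}, and section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $[r]:=\{1,\dots,r\}$, and logarithms are in base $2$.

\subsection*{Graphs and matrices}
For disjoint vertex sets $X,Y$ of a graph $G$, we let $E(X,Y)$ be the set of edges between them, $G[X,Y]$ the bipartite graph that they form, and $M_{X,Y}$ its adjacency matrix, with rows indexed by $X$. We write $\comp X:=V(G)\setminus X$. \emph{Twins} are vertices with the same open neighborhood.

All matrices are binary and nonempty. The letter $H$ always denotes a matrix with row set $A$ and column set $B$, which we also regard as a bipartite graph. We let $|H|:=|A|+|B|\geq 2$ and $\deg_X(b):=|N_H(b)\cap X|$. The block-diagonal matrix with blocks $H$ and $H'$ is denoted by $H\oplus H'$.

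\subsection*{Rooted layout}
A \emph{rooted layout} $\cL$ of $G$ is a rooted binary tree whose leaves are the vertices of $G$. For a node $x$, the set of leaves below $x$ is denoted by $V_x$. Given a function $\f$ on matrices, the \emph{$\f$-width} $\f(\cL)$ is the maximum of $\f(M_{V_x,\comp{V_x}})$ over the non-root nodes $x$. An ordering of $V(G)$ defines a \emph{linear layout}, whose sets $V_x$ are the prefixes and the singletons.

\subsection*{Width measures}
\begin{definition}\label{def:measure}
A \emph{twin-invariant width measure}, or simply a \emph{width measure}, is a function $\f$ from matrices to nonnegative reals such that
\begin{enumerate}[\rm(W1)]
\item permuting, deleting, or duplicating rows or columns does not increase $\f$, and
\item adding an arbitrary row or an all-zero column increases $\f$ by at most $1$.
\end{enumerate}
It is \emph{subadditive} if $\f(H\oplus H')\leq\f(H)+\f(H')$ for all $H,H'$.
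\end{definition}

We do not require $\f$ to be symmetric or computable. The cut functions of all the examples in the introduction are subadditive width measures. The size of a maximum matching, which defines a width within a constant factor of tree-width, violates (W1).

A matrix $M$ is a \emph{blow-up} of $H$ if there are maps $\alpha$ from its rows to $A\cup\{\bot\}$ and $\beta$ from its columns to $B\cup\{\bot\}$ such that $M[u,v]=H[\alpha(u),\beta(v)]$, where entries involving $\bot$ are $0$. It is \emph{$c$-close} to $H$ if it becomes a blow-up of $H$, or has no row left, after the deletion of some rows of which at most $c$ are distinct. An ordering of $V(G)$ is an \emph{$(H,c)$-ordering} if $M_{P,\comp P}$ is $c$-close to $H$ for every proper nonempty prefix $P$.

\begin{fact}\label{fact:close}
For every width measure $\f$ and every $c\geq1$, the linear layout defined by an $(H,c)$-ordering has $\f$-width at most $\f(H)+c+2$.
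\end{fact}
\begin{proof}
Every cut matrix $M$ of the layout is $c$-close to $H$, since a singleton gives only one row. To obtain $M$ from $H$, add a zero row and a zero column, and duplicate, delete, and permute columns. Then add at most $c$ rows, and duplicate, delete, and permute rows.
\end{proof}

\subsection*{Problems}
Let $\sigma,\rho\subseteq\bN$ be nonempty, and finite or co-finite. A set $D\subseteq V(G)$ is \emph{$(\sigma,\rho)$-dominating} if $|N(v)\cap D|$ lies in $\sigma$ for all $v\in D$ and in $\rho$ for all $v\notin D$. Given integer node weights $\w$, the \textsc{$(\sigma,\rho)$-Dominating Set} problem asks for such a set of minimum or maximum weight. Its \emph{connected}, \emph{acyclic}, and \emph{AC} variants require $G[D]$ to be connected, a forest, and a tree, respectively. We let $d(\sigma,\rho)$ be the least $d\geq0$ such that each of $\sigma$ and $\rho$ contains all the integers $i\geq d$ or none of them. \textsc{Node Weighted Steiner Tree} asks for a lightest connected vertex set containing given terminals. \textsc{Max Cut} is unweighted.

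\subsection*{Hypotheses}
We use three forms of the Exponential Time Hypothesis (ETH) \cite{IP01}. Here $s$ is the number of variables.
\begin{itemize}
\item \emph{Non-uniform ETH}: there is $\delta>0$ such that, for all sufficiently large $s$, every Boolean circuit deciding $3$-\textsc{Sat} on $s$ variables has size at least $2^{\delta s}$.
\item \emph{Randomized ETH}: there is $\delta>0$ such that no bounded-error algorithm solves $3$-\textsc{Sat} in time $2^{\delta s}s^{O(1)}$.
\item \emph{SETH}: for every $\varepsilon>0$, there is $q\geq 3$ such that no deterministic algorithm solves $q$-\textsc{Sat} in time $2^{(1-\varepsilon)s}s^{O(1)}$.
\end{itemize}

\section{The $d$-neighbor equivalence}\label{sec:dneighbor}

Let $d\in\{1,2,\dots\}\cup\{\infty\}$. Following \cite{BTV13}, two sets $X,X'$ of rows of $H$ are \emph{$d$-neighbor equivalent}, written $X\equiv_d X'$, if $\min(d,\deg_X(b))=\min(d,\deg_{X'}(b))$ for every column $b$. The number of classes is $\nec_d(H)$, and $\snec_d(H):=\max(\nec_d(H),\nec_d(H^{\top}))$. We have $\nec_1(H)=\nec_1(H^\top)$; see \cite{BTV11}. For a vertex set $S$ of a graph, these notions refer to $M_{S,\comp S}$. One representative of each class can be listed in time $\nec_d(S)\cdot n^{O(1)}$, and the representative of a given set can then be found in polynomial time \cite{BTV13}.

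Up to a polynomial, all finite values $d\geq2$ give the same number of classes.

\begin{theorem}\label{thm:collapse}
For every matrix $H$ and every integer $d\geq2$, we have $\nec_d(H)\leq\nec_2(H)^{2d^2}$.
\end{theorem}
\begin{proof}
We write $\Ent$ for entropy and $I$ for mutual information. Choose $X$ uniformly among the representatives of $\equiv_d$. Let $V=(V_b)_{b\in B}$ with $V_b:=\min(d,\deg_X(b))$, so that $\Ent(V)=\log\nec_d(H)$. Independently, choose a uniform coloring $\chi:A\to[d^2]$, and let $X_i:=X\cap\chi^{-1}(i)$. Let $Z$ consist of $\chi$ and the $2$-neighbor classes of all the sets $X_i$. As $\chi$ is independent of $V$, we have
\begin{equation}\label{eq:info}
I(V;Z)\leq d^2\log\nec_2(H).
\end{equation}

Fix $b\in B$. The numbers $e_i:=\min(2,\deg_{X_i}(b))$ are determined by $Z$. We say that $b$ is \emph{resolved} if all $e_i$ are at most $1$, or if $\sum_ie_i\geq d$. In both cases, $V_b=\min(d,\sum_ie_i)$. For any fixed $X$, pick $V_b$ neighbors of $b$ in $X$. They receive distinct colors with probability at least $1-\binom d2/d^2\geq1/2$, and then $b$ is resolved.

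Order $B$ arbitrarily and condition on a value of $V_{<b}$. For each possible value $v$ of $V_b$, let $\theta_v\geq1/2$ be the probability that $b$ is resolved given $V_b=v$. Consider the following randomized function of $Z$. If $b$ is resolved with value $v$, it outputs $v$ with probability $1/(2\theta_v)$. In all other cases, it outputs $\bot$. The output is $V_b$ with probability exactly $1/2$, independently of $V_b$, and is $\bot$ otherwise. Hence its mutual information with $V_b$ is half the entropy of $V_b$. By the data processing inequality, $I(V_b;Z\mid V_{<b})\geq\frac12\Ent(V_b\mid V_{<b})$. Summing over $b$ gives $I(V;Z)\geq\frac12\Ent(V)$, and we conclude with \eqref{eq:info}.
\end{proof}

The values $1$, $2$, and $\infty$ cannot be merged, even up to a factor polynomial in $|H|$. Let the rows and the columns be the cells of an $r\times r$ board, with an entry $1$ when two cells agree in some coordinate. Then $\nec_1\leq4^r$. On the other hand, if $X$ is a placement of $r$ non-attacking rooks, then $X=\{b:\deg_X(b)=1\}$, so $\nec_2\geq r!$. Next, the identity matrix of order $r$ with each row repeated $r\geq2$ times has $\snec_2=3^r$ and $\nec_\infty=(r+1)^r$.

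\section{Acyclicity constraints and upper bounds}\label{sec:acyclic}

We fix an $n$-vertex graph $G$, a node $x$ of a rooted layout, and a set $R'\subseteq\comp{V_x}$. We describe maximization; minimization is symmetric. Let $\cB\subseteq\cA\subseteq2^{V_x}$. We say that $\cB$ \emph{represents} $\cA$ if, whenever $X\in\cA$, $Y\equiv_1R'$, and $G[X\cup Y]$ is connected, there is $W\in\cB$ such that $\w(W)\geq\w(X)$ and $G[W\cup Y]$ is connected. We define \emph{ac-represents} in the same way, with $Y\equiv_2R'$ and with ``a tree'' in place of ``connected.'' For $X\subseteq V_x$, let $X^1$ and $X^{2+}$ be the sets of vertices of $X$ with exactly one and with at least two neighbors in $R'$. We need two results of Bergougnoux and Kant\'e.

\begin{lemma}[{see \cite[Theorem 4.3 and Lemma 6.5]{BK}}]\label{lem:BK}
\leavevmode
\begin{enumerate}[\rm(a)]
\item Given a family $\cA$ of pairwise $1$-neighbor equivalent subsets of $V_x$, one can compute in time $(|\cA|\cdot\nec_1(V_x)\cdot n)^{O(1)}$ a subfamily $\reduce(\cA)$ of size at most $\nec_1(V_x)^2$ that represents $\cA$.
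\item If $G[X\cup Y]$ is a tree for some $Y\equiv_2R'$, then $|X^{2+}|\leq2\log\nec_1(V_x)$.
\end{enumerate}
\end{lemma}

A connected graph is a tree exactly when it has one edge fewer than it has vertices. In \cite{BK}, the edges across the cut are counted through the $\infty$-neighbor class of $X^{2+}$. We split them into four star forests instead, and count each with a $2$-neighbor class.

\begin{lemma}\label{lem:reduceacy}
Given a family $\cA$ of pairwise $2$-neighbor equivalent subsets of $V_x$, one can compute in time $(|\cA|\cdot\snec_2(V_x)\cdot n)^{O(1)}$ a subfamily of size at most $(2n+1)\cdot\snec_2(V_x)^6$ that ac-represents $\cA$.
\end{lemma}
\begin{proof}
We discard the sets that do not induce a forest and those that violate the bound of Lemma~\ref{lem:BK}(b). A \emph{type} is a tuple $\theta=(R_0,R_1,R_2,R_3,t)$, where $R_0,R_2$ are representatives of $\equiv_2$ over $V_x$, $R_1,R_3$ are representatives of $\equiv_2$ over $\comp{V_x}$, and $t\in\{-n,\dots,n\}$. Let $\cA_\theta$ be the family of all $W\in\cA$ for which $W^{2+}$ has a bipartition $(W_0,W_2)$ such that
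\begin{itemize}
\item $W_0\equiv_2R_0$ and $W_2\equiv_2R_2$,
\item each vertex of $W_2$ has at most one neighbor in $R_1$, and each vertex of $W_0$ has at most one neighbor in $R_3$, and
\item $t=|E(G[W])|-|W|+|W^1|+|E(W_2,R_1)|+|E(W_0,R_3)|$.
\end{itemize}
We output the union of the families $\reduce(\cA_\theta)$. There are at most $(2n+1)\cdot\snec_2(V_x)^4$ types, and each $W^{2+}$ has at most $\nec_1(V_x)^2$ bipartitions. This gives the size and the running time.

Let $X\in\cA$ and $Y\equiv_2R'$ be such that $G[X\cup Y]$ is a tree. In the forest $G[X^{2+},Y]$, give depth $1$ to the isolated vertices of $Y$, and root every other component at a vertex of $X^{2+}$. For $i\in\mathbb Z_4$, let $L_i$ be the set of vertices of depth $i$ modulo $4$. Then $X^{2+}=L_0\cup L_2$ and $Y=L_1\cup L_3$, and each vertex of $L_{i+1}$ has at most one neighbor in $L_i$. Thus $X\in\cA_\theta$ for a type $\theta$ with $R_i\equiv_2L_i$ for all $i$.

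The $2$-neighbor equivalence preserves the numbers of neighbors that are at most $1$. Hence every $W\in\cA_\theta$ satisfies
\begin{align*}
|E(W_0,L_1)|&=|E(L_0,L_1)|, & |E(W_2,L_1)|&=|E(W_2,R_1)|,\\
|E(W_2,L_3)|&=|E(L_2,L_3)|, & |E(W_0,L_3)|&=|E(W_0,R_3)|,
\end{align*}
and $|E(W\setminus W^{2+},Y)|=|W^1|$. It follows that
\[
|E(G[W\cup Y])|-|W\cup Y|=t+|E(L_0,L_1)|+|E(L_2,L_3)|+|E(G[Y])|-|Y|.
\]
This value does not depend on $W$, and it equals $-1$ for $W=X$. By Lemma~\ref{lem:BK}(a), there is $W\in\reduce(\cA_\theta)$ such that $\w(W)\geq\w(X)$ and $G[W\cup Y]$ is connected. This graph is therefore a tree.
\end{proof}

For a problem $\Pi$ of level $d$, we define the \emph{capacity} of a matrix by $\capa_\Pi(H):=\snec_d(H)$. We make one exception: for \textsc{Dominating Set}, $\capa_\Pi(H):=\nec_1(H)^2$.

\begin{theorem}\label{thm:upper}
Let $G$ be an $n$-vertex graph given with a rooted layout $\cL$.
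\begin{enumerate}[\rm(a)]
\item Every \textsc{$(\sigma,\rho)$-Dominating Set} problem and its connected, acyclic, and AC variants are solvable in time $(\snec_2(\cL)\cdot n)^{O(1)}$.
\item Every problem of level $d$ is solvable in time $(\snec_d(\cL)\cdot n)^{O(1)}$.
\item If $\cL$ is linear and $\Pi$ is \textsc{Independent Set}, \textsc{Dominating Set}, or \textsc{Max Cut}, then $\Pi$ is solvable in time $\capa_\Pi(\cL)\cdot n^{O(1)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
With $d:=\max(1,d(\sigma,\rho))$, the plain and connected problems are solvable in time $(\snec_d(\cL)\cdot n)^{O(1)}$ by \cite{BTV13} and \cite[Theorem 5.5]{BK}.

Now let $d:=\max(2,d(\sigma,\rho))$. The algorithm of \cite[Theorem 6.10]{BK} for the AC variant keeps one family for each pair of $d$-neighbor classes on the two sides of a cut. It forms this family from unions of the sets kept at the children, and replaces it by an ac-representative subfamily. Its correctness does not depend on how this subfamily is chosen. With Lemma~\ref{lem:reduceacy}, it runs in time $(\snec_d(\cL)\cdot n)^{O(1)}$. The proof of \cite[Theorem 6.11]{BK} solves the acyclic variant by the same dynamic program, on a graph with $2n+1$ vertices and a layout in which $\snec_d$ has grown by a factor at most $d+1$. Statement (a) now follows from Theorem~\ref{thm:collapse}.

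Statement (b) follows from the above and from \cite[Corollaries 5.6 and 5.7, Theorem 7.2]{BK}, which treat \textsc{Node Weighted Steiner Tree}, \textsc{Connected Vertex Cover}, and \textsc{Max Cut}.

For (c), consider a node $x$ with children $a$ and $b$. The algorithms for \textsc{Independent Set} \cite{BTV11} and \textsc{Max Cut} \cite{BK} spend polynomial time on each pair of classes over $V_a$ and $V_b$. The one for \textsc{Dominating Set} \cite{BTV11} spends polynomial time on each triple of classes over $V_a$, $V_b$, and $\comp{V_x}$. In a linear layout, one of the children is a leaf and has at most two classes.
\end{proof}

\section{Storing an assignment in a cut}\label{sec:store}

In sections \ref{sec:store} to \ref{sec:maxcut}, the integer $q\geq3$ is fixed, and constants may depend on it.

\subsection*{Queries}
Let $H$ be a matrix and $d\in[|H|]$. Let $(W,U)$ be one of the pairs $(A,B)$, $(B,A)$, and $(A\cup B,A\cup B)$. For $X\subseteq W$, we define $v(X)\in\bF^{U\times[d]}$ by
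\[
v(X)[b,j]=1\iff\deg_X(b)<j,
\]
and we let $\cV:=\{v(X):X\subseteq W\}$. In the three cases, $|\cV|$ equals $\nec_d(H)$, $\nec_d(H^\top)$, and their product, respectively.

\begin{definition}
A \emph{query} is a tuple $(H,d,W,\varphi,\lambda)$, where $\varphi$ is a $q$-CNF formula with $s\leq|H|$ variables and $m\geq1$ distinct nonempty clauses, and $\lambda:\bF^{U\times[d]}\to\bF^s$ is an affine map. It is \emph{positive} if $\lambda(v)$ satisfies $\varphi$ for some $v\in\cV$. It is \emph{one-sided} if $W\neq A\cup B$.
\end{definition}

A query has size $|H|^{O(1)}$. By the next lemma, a few queries decide the satisfiability of $\varphi$ as soon as $|\cV|\geq2^s$.

\begin{lemma}\label{lem:hash}
\leavevmode
\begin{enumerate}[\rm(a)]
\item If $|\cV|\geq2^s$ and $\lambda$ is a uniformly random affine map, then each point of $\bF^s$ lies in $\lambda(\cV)$ with probability at least $1/2$.
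\item In time $4^s\cdot|H|^{O(1)}$, one can either find that $|\cV|<2^s$, or compute at most $s+1$ affine maps $\lambda_i$ such that the sets $\lambda_i(\cV)$ cover $\bF^s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take $2^s$ vectors of $\cV$. Their images are uniform and pairwise independent. By inclusion--exclusion, a given point is hit with probability at least $1-\binom{2^s}{2}4^{-s}\geq1/2$.

(b) For $a\notin X$, the vector $v(X\cup\{a\})$ is determined by $v(X)$ and $a$. We process the elements of $W$ one at a time, maintain the vectors of all the subsets of the processed elements, and stop once we have $2^s$ distinct vectors. If this never happens, then $|\cV|<2^s$.

Given a list of nonzero vectors, we can find a linear form that is nonzero on at least half of them. Indeed, choose its coefficients in order, and choose the $i$th so that this holds among the vectors whose last nonzero coordinate is the $i$th. We apply this $s$ times, each time to the differences of the pairs of our $2^s$ vectors that are not yet separated. The resulting linear map to $\bF^s$ has at most $\binom{2^s}{2}2^{-s}<2^{s-1}$ colliding pairs. So the image of our vectors contains more than half of $\bF^s$. By averaging, at least half of any subset of $\bF^s$ is covered by some translate of this image. Choosing translates greedily, we cover $\bF^s$ with at most $s+1$ of them.
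\end{proof}

\begin{definition}\label{def:encode}
A problem $\Pi$ \emph{encodes} a set of queries if, for some constant $c$, each of these queries can be turned in time $|H|^c$ into an instance of $\Pi$, an $(H,c)$-ordering of its graph, and a target value, such that the query is positive if and only if some solution is at least as good as the target.
\end{definition}

\subsection*{Programs}
A \emph{program} is a sequence of Boolean variables together with a set of satisfiable constraints. In all our programs, each constraint lies within $O(1)$ consecutive variables, and each variable occurs in $O(1)$ constraints. An assignment is \emph{valid} if it satisfies all the constraints.

Some variables are \emph{writers} and some others are \emph{tests}. Each writer and each test has a \emph{label} in $A\cup B$, and each test $y$ has a \emph{threshold} $j(y)\in[d]$. Two variables are \emph{linked} if the earlier one has a label $a\in A$, the later one has a label $b\in B$, and $H[a,b]=1$. Under an assignment, the \emph{load} $\ell(y)$ of a test $y$ is the number of true writers linked to it. The \emph{correct value} $y^\star$ of $y$ is $1$ if $\ell(y)<j(y)$, and $0$ otherwise. The assignment is \emph{low} if $y\leq y^\star$ for all tests $y$, \emph{high} if $y\geq y^\star$ for all tests $y$, and \emph{honest} if it is both.

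We now associate a program with a query. It has two parts.

\smallskip
\emph{The verifier.} Enumerate $U\times[d]$ as $(b_1,j_1),\dots,(b_r,j_r)$. By repeating literals, we may assume that each clause has exactly $q$ of them. Consider a clause. The truth value of its $i$th literal under the assignment $\lambda(v)$ is an affine function $\gamma_{0,i}+\sum_{t=1}^r\gamma_{t,i}\,v[b_t,j_t]$ over $\bF$. The \emph{pass} of this clause is the sequence of new variables
\[
z_{0,1},\dots,z_{0,q},\quad y_1,\quad z_{1,1},\dots,z_{1,q},\quad\dots,\quad y_r,\quad z_{r,1},\dots,z_{r,q},
\]
where $y_t$ is a test with label $b_t$ and threshold $j_t$. Its constraints are
\[
z_{0,i}=\gamma_{0,i},\qquad z_{t,i}=z_{t-1,i}+\gamma_{t,i}\,y_t\ \text{ over }\bF,\qquad z_{r,1}\vee\dots\vee z_{r,q}.
\]
The verifier is the concatenation of the $m$ passes. The following fact is immediate.

\begin{fact}\label{fact:verifier}
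Let $v\in\bF^{U\times[d]}$, and give each test of the verifier with label $b$ and threshold $j$ the value $v[b,j]$. This extends to a valid assignment of the verifier if and only if $\lambda(v)$ satisfies $\varphi$.
\end{fact}

\emph{The blocks.} The \emph{block} of $a\in W$ consists of three variables $x_{a,b},y_{a,b},u_{a,b}$ for each $b\in N_H(a)$, followed by a writer $x_a$ with label $a$. The variable $y_{a,b}$ is a test with label $b$ and threshold $d$, while $x_{a,b}$ and $u_{a,b}$ have no label. Successive $x$-variables of the block are constrained to be equal, so they all equal $x_a$. We also add the constraints $u_{a,b}=x_{a,b}\wedge y_{a,b}$.

The blocks of the elements of $W\cap A$ are placed before the verifier. Those of the elements of $W\cap B$ are reversed and placed after it. If the query is one-sided, then every link joins a writer to a test.

For $a,a'$ on the same side of $H$, we write $a'\prec a$ if the block of $a'$ is farther from the verifier than the block of $a$. Given an assignment, let $X:=\{a\in W:x_a=1\}$ and $X_{\prec a}:=\{a'\in X:a'\prec a\}$. By construction, a test of the verifier with label $b$ has load $\deg_X(b)$, and the test $y_{a,b}$ has load $\deg_{X_{\prec a}}(b)$.

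We give \emph{price} $1$ to the tests of the verifier, price $m$ to the variables $u_{a,b}$, and price $0$ to the other variables. The \emph{score} of an assignment is the total price of its true variables. Let $\tau:=md|U|$. The next lemma is the core of our reductions.

\begin{lemma}\label{lem:program}
If the query is positive, then its program has a valid honest assignment of score $\tau$. Conversely, the query is positive if the program has a valid low assignment of score at least $\tau$, or a valid high assignment of score at most $\tau$.
\end{lemma}
\begin{proof}
The score of a valid assignment is
\begin{equation}\label{eq:score}
\sum_{y\text{ test of the verifier}}y\;+\;m\sum_{b\in U}\ \sum_{a\in X\cap N_H(b)}y_{a,b}.
\end{equation}
The correct values depend only on $X$. We claim that \eqref{eq:score} equals $\tau$ when every test is replaced by its correct value. Fix $b\in U$, and let $e:=\min(d,\deg_X(b))$. In each pass, exactly $d-e$ tests with label $b$ have correct value $1$. As $a$ ranges over $X\cap N_H(b)$, the loads of the tests $y_{a,b}$ are $0,1,\dots,\deg_X(b)-1$, so exactly $e$ of these tests have correct value $1$. Thus $b$ contributes $m(d-e)+me=md$, which proves the claim.

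Suppose that $\lambda(v(X))$ satisfies $\varphi$. Set the writers according to $X$, and give each test its correct value. By Fact~\ref{fact:verifier}, this extends to a valid assignment, whose score is $\tau$ by the claim.

Conversely, \eqref{eq:score} is nondecreasing in every test and strictly increasing in every test of the verifier. Hence, in a low assignment of score at least $\tau$ or a high assignment of score at most $\tau$, all the tests of the verifier have their correct values. These are the entries of $v(X)$. By Fact~\ref{fact:verifier}, $\lambda(v(X))$ satisfies $\varphi$.
\end{proof}

\subsection*{From programs to graphs}
We use the standard \emph{conflict graph} $K$ of a program. For each variable $z$, it has a clique $\{z^0,z^1\}$. For each constraint, it has a clique with one vertex for each satisfying assignment $\alpha$ of the variables of the constraint. This vertex is adjacent to $z^{1-\alpha(z)}$ for each of these variables $z$. Let $p$ be the number of cliques just defined.

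\begin{fact}\label{fact:conflict}
The independent sets of $K$ have at most $p$ vertices. Those with exactly $p$ vertices are in bijection with the valid assignments, a variable $z$ being true when the set contains $z^1$ and false when it contains $z^0$.
\end{fact}

The \emph{position} of $z^0$ and $z^1$ is the index of $z$ in the program. The position of a vertex of a constraint is the index of its last variable. Each position holds $O(1)$ vertices of $K$, and the edges of $K$ join positions at distance $O(1)$. We reserve position $0$ for a few additional vertices called \emph{hubs}.

\begin{lemma}\label{lem:width}
Let $G$ be a graph whose vertices have positions, and in which some vertices of positive position are \emph{marked}. Suppose that, for some integer $\kappa$,
\begin{enumerate}[\rm(i)]
\item the vertices of each position have at most $\kappa$ distinct neighborhoods, and
\item two vertices of positions $i\geq1$ and $i'>i+\kappa$ are adjacent if and only if both are marked and the variables of indices $i$ and $i'$ are linked.
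\end{enumerate}
Then sorting $V(G)$ by position gives an $(H,\kappa(\kappa+2))$-ordering.
\end{lemma}
\begin{proof}
Consider a prefix whose last vertex has position $i'$. Delete the rows whose position is $0$ or lies between $i'-\kappa$ and $i'$. By (i), at most $\kappa(\kappa+2)$ of them are distinct. All the columns have position at least $i'$, so (ii) applies to every remaining entry. Map each marked row whose variable has a label in $A$ to this label, and each marked column whose variable has a label in $B$ to this label. Map all the other rows and columns to $\bot$. This shows that the remaining matrix is a blow-up of $H$.
\end{proof}

\section{Vertex subset problems}\label{sec:subset}

\begin{theorem}\label{thm:subset}
Every problem of level $d\in\{1,2\}$ encodes the one-sided queries with this value of $d$. Moreover, \textsc{Dominating Set} encodes all the queries with $d=1$.
\end{theorem}
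\begin{proof}
Take the program of the query and its conflict graph $K$. Let $\Lambda$ be one plus the sum of all prices, so that $\Lambda>\tau$. We define two positive weight functions on $V(K)$. For each variable $z$, let $\w^{\pm}(z^1):=\Lambda\pm\operatorname{price}(z)$. All the other vertices have weight $\Lambda$. By Fact~\ref{fact:conflict} and the choice of $\Lambda$, for every independent set $S$ of $K$,
\begin{itemize}
\item $\w^+(S)\geq p\Lambda+\tau$ if and only if $S$ defines a valid assignment of score at least $\tau$, and
\item $\w^-(S)\geq p\Lambda-\tau$ if and only if $S$ defines a valid assignment of score at most $\tau$.
\end{itemize}
Each graph below is built in polynomial time. With the positions and marks that we indicate, it satisfies the hypotheses of Lemma~\ref{lem:width} for a constant $\kappa$.

\smallskip
\emph{Independent sets and vertex covers $(d=1)$.}
Start from $K$ with the weights $\w^+$. Mark $z^1$ for each labeled variable $z$, and add the edge $x^1y^1$ for each linked pair $x,y$. All thresholds are $1$, so a valid assignment gives an independent set of this graph exactly when it is low. By Lemma~\ref{lem:program}, there is an independent set of weight at least $p\Lambda+\tau$ if and only if the query is positive. We remove the weights by replacing each vertex $u$ by $\w^+(u)$ twins with the same position and mark.

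Taking complements gives \textsc{Vertex Cover}. For \textsc{Connected Vertex Cover}, add a hub adjacent to all vertices and a second hub adjacent only to the first. The optimum is then one more than the former vertex cover number.

\smallskip
\emph{Induced forests and trees $(d=2)$.}
Start from the weighted graph of the previous case, built from the program with $d=2$. For each edge $uv$ of $K$, add a vertex adjacent to $u$ and $v$, at the position of $u$. Add a hub $h$ adjacent to $z^1$ whenever $z$ is a writer or a test of threshold $1$. The new vertices get a weight $\Gamma>\w^+(V(K))$. The target is their total weight plus $p\Lambda+\tau$.

An induced forest reaching the target contains all the new vertices. As it has no triangle, it meets $V(K)$ in an independent set of $K$, which defines a valid assignment of score at least $\tau$. A true test $y$ with $\ell(y)\geq j(y)$ would close a cycle of length $3$ or $4$ through $h$. So the assignment is low, and the query is positive.

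Conversely, take a valid honest assignment of score $\tau$, and select its independent set of $K$ and all the new vertices. In the induced subgraph, the vertices added for the edges of $K$ have degree at most $1$. After their removal, the vertices $y^1$ of the tests of threshold $2$ have degree at most $1$. After removing these as well, we are left with a star centered at $h$ and isolated vertices. Hence the selected set induces a forest.

This settles \textsc{Maximum Induced Forest} and, by complementation, \textsc{Feedback Vertex Set}. For \textsc{Maximum Induced Tree}, we use the construction of \cite[Theorem 6.11]{BK}. Add a hub $h'$ and, for each old vertex $v$, a vertex adjacent to $v$ and $h'$ at the position of $v$. All these vertices have weight $0$. Every induced tree restricts to an induced forest of the old graph. Every induced forest of the old graph extends to an induced tree, by joining one vertex of each component to $h'$.

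\smallskip
\emph{Domination problems.}
Let $\sigma$ and $\rho$ be co-finite with $d_0:=d(\sigma,\rho)\geq1$, so that $d=\min(2,d_0)$. We treat minimization; for maximization, negate the weights. Both $\sigma$ and $\rho$ contain all integers $i\geq d_0$, and one of them misses $d_0-1$. We first insert, after each test $y$, an unlabeled variable $\tilde y$ of price $0$ with the constraint $\tilde y=y$. Lemma~\ref{lem:program} is unaffected, and $K$ now denotes the conflict graph of this program.

Our graph contains the vertices of $K$, without the edges of $K$. It also contains a clique $C$ of $d_0+1$ hubs, each adjacent to all of $V(K)$. For $S\subseteq V(K)$ and $i\in[d]$, an \emph{$(S,i)$-checker} is a new vertex adjacent to $S$ and to $d_0-i$ vertices of $C$. We add the following checkers.
\begin{itemize}
\item For each edge $uv$ of $K$, we add a $(\{u,v\},1)$-checker at the position of $u$.
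\item For each test $y$ and each $i\in[j(y)]$, we add an $(S_y,i)$-checker at the position of $y$, where
\[
S_y:=\{y^0,\tilde y^0\}\cup\{x^0:x\text{ is a writer linked to }y\}.
\]
\end{itemize}
We mark the checkers of the tests and the vertices $x^0$ of the writers.

The vertices of $K$ have the weights $\w^-$. Let $\Gamma>\w^-(V(K))$. We \emph{force in} a vertex by giving it weight $-\Gamma$, and \emph{force it out} by giving it weight $\Gamma$. The vertices of $C$ are forced in. The checkers are forced out if $d_0-1\notin\rho$, and forced in otherwise. The target is the total weight of the vertices forced in, plus $\w^-(V(K))-(p\Lambda-\tau)$.

Let $D$ be a $(\sigma,\rho)$-dominating set reaching the target. By the choice of $\Gamma$, it respects all the forced decisions. Hence each $(S,i)$-checker guarantees that $|D\cap S|\neq i-1$. It follows that $V(K)\setminus D$ is an independent set of $K$ of weight at least $p\Lambda-\tau$. It defines a valid assignment of score at most $\tau$, in which $z$ is true exactly when $z^0\in D$. If a test $y$ is false, then $|D\cap S_y|=\ell(y)$, and its checkers exclude the values $0,\dots,j(y)-1$. So the assignment is high, and the query is positive.

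Conversely, take a valid honest assignment of score $\tau$. Let $D$ consist of the vertices forced in and of the vertices of $K$ outside the corresponding independent set. For each $(S,i)$-checker, we have $|D\cap S|\geq i$. Thus every vertex of the graph has at least $d_0$ neighbors in $D$, and $D$ is a $(\sigma,\rho)$-dominating set reaching the target. It is connected, because $C$ is a clique adjacent to all of $V(K)$ and each checker has a neighbor in $D\cap V(K)$. This settles both the plain and the connected variant.

For \textsc{(Connected) Dominating Set}, we have $d_0=1$. The checkers are forced out and have no neighbor in $C$, so the proof remains valid if $C$ gets weight $0$. If the query is not one-sided, then two writers or two tests may be linked. We add the corresponding edges between marked vertices, as Lemma~\ref{lem:width} requires. These edges change nothing in the proof, since they join two vertices dominated by $C$ or two vertices that are forced out.

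\smallskip
\emph{Steiner trees $(d=1)$.}
In the one-sided instance of \textsc{Dominating Set}, turn $C$ and the checkers into terminals of weight $0$. A set containing the terminals is connected exactly when it contains a neighbor in $V(K)$ of each checker. This is the condition used above.
\end{proof}

The instances of \textsc{Independent Set} and \textsc{(Connected) Vertex Cover} are unweighted. Negative weights occur only for the general $(\sigma,\rho)$-problems, and all weights are polynomial in $|H|$.

\section{\textsc{Max Cut}}\label{sec:maxcut}

In \textsc{Max Cut}, a link cannot forbid anything. It contributes a quadratic term to the objective, so we use a quadratic version of Lemma~\ref{lem:program}. Observe that $\nec_\infty(H)=\nec_{|H|}(H)$.

\begin{theorem}\label{thm:maxcut}
\textsc{Max Cut} encodes the one-sided queries with $d=|H|$.
\end{theorem}
\begin{proof}
We keep the verifier and the placement of the blocks, but we change their content. The block of $a$ now consists of $m$ tests with label $b$ and threshold $d$ for each $b\in N_H(a)$, followed by the writer $x_a$. Consecutive variables of a block are constrained to be equal. For any assignment, let
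\[
\Psi:=\sum_{y\text{ test}}y\cdot\bigl(2j(y)-1-2\ell(y)\bigr).
\]
Consider a valid assignment, let $b\in U$, and let $e:=\deg_X(b)\leq d$. The tests with label $b$ in the blocks contribute
\[
m\sum_{i=0}^{e-1}(2d-1-2i)=m\bigl(d^2-(d-e)^2\bigr).
\]
For a test of the verifier with label $b$ and threshold $j$, the factor $2j-1-2e$ is positive if $e<j$, and negative otherwise. So these tests contribute at most
\[
m\sum_{j=e+1}^d(2j-1-2e)=m(d-e)^2,
\]
with equality exactly when they all have their correct values. Hence $\Psi\leq\tau':=md^2|U|$ for all valid assignments. By Fact~\ref{fact:verifier}, some valid assignment reaches $\tau'$ if and only if the query is positive.

Let $K$ be the conflict graph of this program. For any $S\subseteq V(K)$, let $\Psi(S)$ be the value of $\Psi$ when the true variables are those $z$ with $z^1\in S$. Let $\Lambda$ be $2d$ times the number of tests, so that $\Psi(S)<\Lambda$, and let
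\[
\Phi(S):=\Lambda\cdot\bigl(|S|-2|E(K[S])|\bigr)+\Psi(S).
\]
The set $S$ contains an independent set of size at least $|S|-|E(K[S])|$. Thus $|S|-2|E(K[S])|\leq p$, with equality only for independent sets of size $p$. Consequently, $\max_S\Phi(S)\geq p\Lambda+\tau'$ if and only if the query is positive.

Identify each vertex of $K$ with the indicator of its membership in $S$, and add a hub $h$ with value $0$. Let $[u\neq v]$ be $1$ if $u\neq v$, and $0$ otherwise. Since $-2uv=[u\neq v]-u-v$ and $u=[u\neq h]$, we can write
\[
\Phi=\sum_{\{x,y\}\text{ linked}}[x^1\neq y^1]+\sum_{uv\in E(K)}\Lambda\,[u\neq v]+\sum_{u\in V(K)}\eta_u\,[u\neq h],
\]
where the $\eta_u$ are integers of absolute value $|H|^{O(1)}$.

We build a graph on $V(K)\cup\{h\}$ and additional vertices. Each term of the first sum is realized by the edge $x^1y^1$. Each other term has the form $\pm g\,[u\neq v]$ with $u\in V(K)$. If $g\geq1$, we realize it by a gadget at the position of $u$.
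\begin{itemize}
\item For $-g\,[u\neq v]$, add $g$ twins adjacent to $u$ and $v$. Their best placement cuts $2g-g\,[u\neq v]$ edges.
\item For $+g\,[u\neq v]$, add two sets $P,P'$ of $g$ twins each, and all the edges from $u$ to $P$, from $P$ to $P'$, and from $P'$ to $v$. Some best placement keeps twins together. If $u\neq v$, all the edges can be cut. Otherwise, one of the three groups of edges is uncut, and we can lose as few as $g$ edges. So the best placement cuts $g^2+g+g\,[u\neq v]$ edges.
\end{itemize}
The size of a maximum cut is therefore $\max_S\Phi(S)$ plus a known constant. Each position holds $O(1)$ classes of twins. After marking $z^1$ for each labeled variable $z$, we conclude with Lemma~\ref{lem:width}.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section, $\f$ is a width measure, $\Pi$ is a problem of Table~\ref{tab:levels}, and $n$ denotes the size of the input. We say that $T$ is a \emph{running time} for $(\Pi,\f)$ if some algorithm solves $\Pi$ in time at most $T(k,n)$ whenever it is given a linear layout of $\f$-width at most $k$. We assume that $T$ is nondecreasing in both arguments and that $T(k,n)\geq n$.

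Suppose that $\capa_\Pi(H)\geq2^s$, and note that then $s\leq|H|$. By Theorems~\ref{thm:subset} and~\ref{thm:maxcut}, one of the at most three choices of $W$ for which $\Pi$ encodes the queries has $|\cV|\geq2^s$. By Fact~\ref{fact:close}, for every $q$ and every sufficiently large constant $c$, each encoded query on $H$ is decided in time
\begin{equation}\label{eq:query}
O\bigl(T(\f(H)+c,|H|^c)\bigr).
\end{equation}

\begin{theorem}\label{thm:main}
Assume the non-uniform ETH. Let $\Pi$ have level $d$, and let $T$ be a running time for $(\Pi,\f)$. Then there is a constant $c$ such that every matrix $H$ satisfies
\[
\snec_d(H)\leq T(\f(H)+c,|H|^c)^c.
\]
Consequently, on all rooted layouts of $\f$-width $k$, the algorithms of Theorem~\ref{thm:upper} solve every problem of level at most $d$ in time $T(k+c,n^c)^{O(1)}$. If $d\geq2$, this also holds for all the problems of Theorem~\ref{thm:upper}{\rm(a)}.
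\end{theorem}
\begin{proof}
Let $c_0$ be a constant for which \eqref{eq:query} holds with $q=3$. Given $H$, let $s:=\lfloor\log\snec_d(H)\rfloor$ and $t:=T(\f(H)+c_0,|H|^{c_0})$, so that $t\geq\max(2,s)$. Fix a choice of $W$ with $|\cV|\geq 2^s$ and the maps $\lambda_i$ of Lemma~\ref{lem:hash}(b). A $3$-CNF formula on $s$ variables is satisfiable if and only if one of the at most $s+1$ corresponding queries is positive. Formulas with an empty clause or without clauses are decided directly. By hard-wiring $H$, $W$, and the maps, we obtain a circuit of size $t^{O(1)}$ for $3$-\textsc{Sat} on $s$ variables.

By the hypothesis, either $s$ is bounded by a constant or $2^{\delta s}\leq t^{O(1)}$. In both cases, $\snec_d(H)<2^{s+1}\leq t^{O(1)}$, with constants independent of $H$. For the consequence, apply this bound to each cut matrix of the given layout.
\end{proof}

Uniform hypotheses suffice when the matrices can be constructed. A sequence $(H_s)_{s\geq1}$ is \emph{explicit} if $H_s$ is computable from $s$ in time $O(|H_s|^{e})$ for a constant $e$, called its \emph{degree}.

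\begin{theorem}\label{thm:seth}
Let $T$ be a running time for $(\Pi,\f)$, and let $(H_s)$ be an explicit sequence with $\capa_\Pi(H_s)\geq2^s$ for all $s$.
\begin{enumerate}[\rm(a)]
\item Under SETH, for every $\varepsilon\in(0,1)$, there is $c$ such that $T(\f(H_s)+c,|H_s|^c)\geq2^{(1-\varepsilon)s}$ for infinitely many $s$.
\item Under the randomized ETH with constant $\delta$, there is $c$ such that $T(\f(H_s)+c,|H_s|^c)\geq2^{\delta s}$ for infinitely many $s$.
\end{enumerate}
The constant $c$ depends only on $\Pi$, on the degree of the sequence and, in {\rm(a)}, on $\varepsilon$.
\end{theorem}
\begin{proof}
(a) Let $q$ be given by SETH for $\varepsilon/4$. Take $c$ large enough for \eqref{eq:query}, and larger than both the degree of the sequence and the exponent of $|H|$ in Lemma~\ref{lem:hash}(b). Suppose that the inequality fails for all large $s$. In particular, $|H_s|^c\leq2^s$.

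Given a $q$-CNF formula with $N$ variables, let $s:=\lfloor N/4\rfloor$. In time $O(8^s)$, we compute $H_s$, a choice of $W$ with $|\cV|\geq2^s$, and the maps of Lemma~\ref{lem:hash}(b). For each assignment of the first $N-s$ variables, we then decide the remaining formula with at most $s+1$ queries. The total time is
\[
O(8^s)+2^{N-s}\cdot2^{(1-\varepsilon)s}\cdot N^{O(1)}\leq 2^{(1-\varepsilon/4)N}\cdot N^{O(1)},
\]
which contradicts the choice of $q$.

(b) Take $c$ as above for $q=3$, and suppose that the inequality fails for all large $s$. Given a $3$-CNF formula with $s$ variables, we compute $H_s$. For each encoded choice of $W$, we decide two queries with independent random maps, and we accept if one of them is positive. An unsatisfiable formula is never accepted. By Lemma~\ref{lem:hash}(a), a satisfiable one is accepted with probability at least $3/4$. This takes time $2^{\delta s}s^{O(1)}$, a contradiction.
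\end{proof}

For the three problems of Theorem~\ref{thm:upper}(c), statement (a) gives the exact exponent. It takes a particularly simple form for single-exponential algorithms.

\begin{corollary}\label{cor:base}
Assume SETH, let $\f$ be subadditive, and let $\beta\geq1$. If $\beta^k\cdot n^{O(1)}$ is a running time for $(\Pi,\f)$, then $\capa_\Pi(H)\leq\beta^{\f(H)}$ for every matrix $H$. The converse holds for \textsc{Independent Set} and \textsc{Dominating Set}.
\end{corollary}
\begin{proof}
We may assume that $\gamma:=\log\capa_\Pi(H)$ is positive. Let $H_s$ be the direct sum of $\lceil s/\gamma\rceil$ copies of $H$. Its capacity is at least $2^s$, its size is $O(s)$, and $\f(H_s)\leq\lceil s/\gamma\rceil\,\f(H)$. Theorem~\ref{thm:seth}(a) gives $\f(H)\log\beta\geq(1-\varepsilon)\gamma$ for all $\varepsilon\in(0,1)$. The converse is Theorem~\ref{thm:upper}(c).
\end{proof}

Thus, under SETH, a problem of level $1$ is solvable in time $2^{O(k)}\cdot n^{O(1)}$ for a subadditive measure $\f$ if and only if $\log\nec_1=O(\f)$. In other words, boolean-width is, up to a constant factor, the smallest such measure. For particular measures, it now suffices to exhibit matrices with many classes, as the following examples show.

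\begin{corollary}\label{cor:examples}
Let $\varepsilon>0$, and let $g$ and $e$ be nondecreasing functions with values at least $1$.
\begin{enumerate}[\rm(a)]
\item Under SETH, on linear layouts of rank-width $k$, there is no $2^{(1/4-\varepsilon)k^2}\cdot n^{O(1)}$ time algorithm for \textsc{Independent Set} and no $2^{(1/2-\varepsilon)k^2}\cdot n^{O(1)}$ time algorithm for \textsc{Dominating Set}. Both constants are optimal.
\item Under the randomized ETH, if $g(k)\cdot n^{e(k)}$ is a running time for a problem of Table~\ref{tab:levels} and mim-width, then $e(k)=\Omega(k)$.
\item Under the randomized ETH, there is a constant $c$ with the following property. If $g(k)\cdot n^{e(k)}$ is a running time for \textsc{Max Cut} and $\f$, then every matrix $H$ has rank at most $c\cdot e(\f(H)+c)$ over $\bQ$. For rank-width, this gives $e(k)=\Omega(2^k)$.
\end{enumerate}
\end{corollary}
\begin{proof}
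(a) The matrix of the inner product on $\bF^k$ has rank $k$ and size $2^{k+1}$. The columns with no neighbor in $X$ form the subspace $X^\perp$. So $\nec_1$ is the number of subspaces of $\bF^k$, which lies between $2^{\lfloor k^2/4\rfloor}$ and $2^{k^2/4+O(k)}$. Apply Theorem~\ref{thm:seth}(a) with $k=2\sqrt s+O(1)$ and with $k=\sqrt{2s}+O(1)$, respectively. Every matrix of rank at most $k$ over $\bF$ is a blow-up of this matrix, so Theorem~\ref{thm:upper}(c) gives the matching algorithms.

(b) Fix $k$ and let $t:=2^{\lceil s/k\rceil}$. Let $H_s$ be the direct sum of $k$ copies of the $t\times t$ matrix with ones on and above the diagonal. Its largest induced matching has size $k$, and $\nec_1(H_s)=(t+1)^k$. Since $|H_s|=2kt$, Theorem~\ref{thm:seth}(b) gives $c\cdot e(k+c)/k\geq\delta$, with $c$ independent of $k$.

(c) Let $H$ have rank $r\geq1$ over $\bQ$. Obtain $H_s$ by repeating each row $t:=2^{\lceil s/r\rceil}$ times. Then $\f(H_s)\leq\f(H)$ and $|H_s|\leq t|H|$. By choosing the multiplicities of $r$ independent rows, we get $\nec_\infty(H_s)\geq(t+1)^r$. Theorem~\ref{thm:seth}(b) gives $c\cdot e(\f(H)+c)\geq\delta r$ with $c$ independent of $H$, and it remains to enlarge $c$. Finally, there are matrices of rank $k+1$ over $\bF$ and rank $2^k$ over $\bQ$ \cite[Theorem A.1]{BK}.
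\end{proof}

\section{Conclusion}\label{sec:conclusion}

For the problems of Table~\ref{tab:levels}, the cost of a cut is given, up to a polynomial, by one of the three numbers $\snec_1$, $\snec_2$, and $\snec_\infty$. Under the hypotheses above, no twin-invariant width measure admits a superpolynomially better method.

We have not classified all the problems of \cite{BK}. Apart from \textsc{Independent Set} and \textsc{(Connected) Vertex Cover}, our lower bounds require $\sigma$ and $\rho$ to be co-finite. When $\sigma$ is finite, as in \textsc{Longest Induced Path}, a selected row tolerates only a bounded number of selected neighbors, so the tests of threshold $2$ cannot be repeated. Is the upper bound of Theorem~\ref{thm:upper}(a) optimal for this problem, or does a smaller invariant govern it?

Our reductions for domination and acyclicity use weights. It would be interesting to remove them while keeping the additive constant in the width. Finally, our exact exponents concern linear layouts. What are they for arbitrary layouts, and for the problems with a connectivity constraint?

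\end{document}
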